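\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Hom}{\mathcal{H}om}

\title{Direct images of stable vector bundles\\ in dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f:X\to Y$ be a finite cover of smooth complex projective varieties. For curves, Beauville conjectured that the direct image of a general vector bundle is stable if $g(Y)\ge2$. We answer the corresponding question for surfaces. If $f$ does not factor, then in each rank the statement holds for all but finitely many Chern classes, up to twists from $Y$. For arbitrary $f$ we locate the exceptions. This finiteness fails in every dimension $m\geq3$. In every dimension $m\ge2$ we give an explicit condition on a line bundle $L$ which ensures, for a given stable sheaf $E$, that $f_*(E\otimes L)$ is stable.
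\end{abstract}

\section*{Introduction}

Let $f:X\to Y$ be a finite surjective morphism of degree $n\ge2$ between smooth connected complex projective varieties of dimension $m$, and let $H$ be an ample divisor on $Y$. If $W$ is normal, $q:W\to Y$ is finite and surjective and $D$ is a Weil $\QQ$-divisor on $W$, we put
$$\deg(D)=\frac{q_*D\cdot H^{m-1}}{\deg q}.$$
Stability always refers to the slope $\mu=\deg/\rk$. Set $\rho=-\mu(f_*\OO_X)$; this is half the degree of the ramification divisor. Every torsion free sheaf $E$ on $X$ satisfies
\begin{equation}\label{slope}
\mu(f_*E)=\mu(E)-\rho .
\end{equation}
Hence $f_*E$ can be stable only if $E$ is. The converse fails already for $E=\OO_X$.

For $m=1$ and $g(Y)\ge2$, Beauville conjectured that the converse holds for general $E$, and he proved several cases \cite{B1,B2}. Coskun, Larson and Vogt proved it for the general cover in any component of a Hurwitz space \cite{CLV1}. For arbitrary covers of curves it is listed as open in \cite{CLV2}, and we do not settle that case. Our subject is the same question for $m\ge2$. There the results known to us concern particular covers. For the double cover $\PP^1\times\PP^1\to\PP^2$, the bundle $f_*\OO(u,v)$ is stable exactly when $|u-v|\ge2$; this goes back to Schwarzenberger \cite{S}. Krug \cite{K} treated the cover $C\times C^{(m-1)}\to C^{(m)}$ of a symmetric product of a curve, for bundles pulled back from $C$.

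From now on $m\ge2$, and no further hypothesis is made on $X$, $Y$ or $f$. An \emph{intermediate cover} is a morphism $\pi:X\to Z$ of degree at least $2$, where $Z$ is the normalization of $Y$ in a field between $\CC(Y)$ and $\CC(X)$. There are finitely many of them, and $f$ is one. Let $N(X)$ be the lattice of divisors modulo numerical equivalence. For $a\in N(X)_\QQ$ put
$$a_\pi=\frac{\pi^*\pi_*a}{\deg\pi},\qquad
\|a\|=\inf\{\deg D'+\deg D''\},$$
the infimum being taken over effective $\QQ$-divisors with $a\equiv D'-D''$. Thus $N_\pi=\{a\in N(X): a=a_\pi\}$ consists of the classes having a multiple which comes from $Z$. Finally, when $X$ is a surface, $M(r,\Lambda,\Delta)$ denotes the moduli space of stable vector bundles on $X$ with rank $r$, determinant $\Lambda$ and discriminant $2rc_2-(r-1)c_1^2=\Delta$. We prove three theorems.

\begin{thm}\label{t1}
Let $E$ be a stable (resp.\ semistable) torsion free sheaf of rank $r$ on $X$. Choose a line bundle $A$ and an inclusion $E\subset A^{\oplus N}$, and put $t=\deg(A)-\mu(E)$. Let $L$ be a line bundle and $a=c_1(A\otimes L)$. If
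$$\|a-a_\pi\|>(n-1)(rn-1)(t+\rho)$$
for every intermediate cover $\pi$, then $f_*(E\otimes L)$ is stable (resp.\ semistable). In particular this conclusion holds whenever $c_1(L)$ lies outside a certain finite union of cosets of the subgroups $N_\pi$.
\end{thm}

\begin{thm}\label{t2}
Fix an integer $r\ge2$.

\noindent{\rm (a)} Assume $m=2$ and fix $c\ge1$. There is $\Delta_0$ such that, for every $\Lambda$ and every $\Delta\ge\Delta_0$, the bundles $E$ with $f_*E$ not stable form a closed subset of codimension at least $c$ in each component of $M(r,\Lambda,\Delta)$.

\noindent{\rm (b)} For any $m\ge2$, let $F$ be a vector bundle of rank $r$ on $X$. Take $d\gg0$, a general $D\in|rd\,f^*H|$, then $s\gg0$ and a general map $F(df^*H)\to\OO_D(sf^*H)$. Its kernel $E$ has determinant $\det F$ and is locally free if $r\ge m$. Both $E$ and $f_*E$ are stable.
\end{thm}

\begin{thm}\label{t3}
Assume $m=2$ and fix $r\ge1$. Call a pair $(c_1,\Delta)\in N(X)\times\mathbb Z$ exceptional if, for some $\Lambda$ of class $c_1$, the bundles with stable direct image are not dense in $M(r,\Lambda,\Delta)$. Then for exceptional pairs $\Delta$ is bounded and $c_1$ lies in a finite union of cosets of the subgroups $N_\pi$. If $f$ is the only intermediate cover, there are only finitely many exceptional pairs up to twisting by line bundles pulled back from $Y$.
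\end{thm}

Exceptional pairs always exist in rank one, and all the subgroups $N_\pi$ are needed (Remark \ref{exc}). For $m\geq3$ there are whole components of moduli spaces, of fixed rank and arbitrarily large discriminant, on which no direct image is stable (Example \ref{steiner}). We do not compute $\Delta_0$, so we do not obtain a list of the exceptional pairs for a given cover.

Section 1 contains the preliminaries, the deduction of Theorem \ref{t3} from the other two theorems, and the examples. Theorem \ref{t1} is proved in section 2 and Theorem \ref{t2} in section 3.

\section{General remarks}

Write $K=\CC(Y)$ and $K'=\CC(X)$. Let $\widetilde K$ be a Galois closure of $K'/K$, with group $G$, and let $q:W\to Y$ be the normalization of $Y$ in $\widetilde K$. The $n$ embeddings of $K'$ in $\widetilde K$ over $K$ give morphisms $p_1,\dots,p_n:W\to X$, which are permuted transitively by $G$. We identify $K'$ with a subfield of $\widetilde K$ by means of $p_1$.

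\begin{remark}\label{trace}
If $p$ is a finite surjective morphism between normal covers of $Y$, both $p^*$ and $p_*/\deg p$ preserve our normalized degree. Formula (\ref{slope}) follows from this and from $c_1(f_*E)=f_*c_1(E)+\rk(E)\,c_1(f_*\OO_X)$.

Let $\pi:X\to Z$ be an intermediate cover and $D$ a divisor on $X$. Locally over $Z$ the divisor $D$ has an equation, and the norm of this equation defines $\pi_*D$. Hence $\pi_*D$ is Cartier and
\begin{equation}\label{norm}
p_1^*\pi^*\pi_*D=\sum_{j:\ \pi p_j=\pi p_1}p_j^*D .
\end{equation}
In particular $a_\pi$ is well defined on numerical classes.
\end{remark}

\begin{remark}\label{cosets}
Since $f^*H$ is ample, the degree is positive on every nonzero pseudoeffective class on $X$. So the classes with $\|a\|\le C$ form a bounded subset of $N(X)_{\mathbb R}$. For $a\in N(X)$ the class $a-a_\pi$ lies in the lattice $\frac1{\deg\pi}N(X)$. Therefore $\{a\in N(X):\|a-a_\pi\|\le C\}$ is a finite union of cosets of $N_\pi$.
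\end{remark}

\begin{lemma}\label{restr}
Let $jH$ be very ample and let $\Gamma\subset Y$ be a smooth curve which is a complete intersection of $m-1$ members of $|jH|$. Let $V$ be a torsion free sheaf on $Y$, locally free along $\Gamma$. If $V|_\Gamma$ is stable, so is $V$.
\end{lemma}

\begin{proof}
Let $S\subset V$ be saturated with $0<\rk S<\rk V$. Stability is an open condition, so the hypotheses hold also for the general such curve. We may thus assume that $\Gamma$ misses the locus, of codimension at least $2$, where $V/S$ is not locally free. Then $S|_\Gamma$ is a subbundle of $V|_\Gamma$, and $j^{m-1}\mu(S)<j^{m-1}\mu(V)$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{t3} from Theorems \ref{t1} and \ref{t2}]
An exceptional pair has $\Delta\ge0$ by Bogomolov's inequality. If $r=1$ then $\Delta=0$, and if $r\ge2$ then $\Delta<\Delta_0$ by Theorem \ref{t2}(a). Fix representatives of $N(X)/rN(X)$. A stable bundle $E$ of rank $r$ with $\Delta$ in this range can be written as $E_0\otimes L$, where $c_1(E_0)$ is one of the representatives. The bundles $E_0$ have finitely many Hilbert polynomials, so they form a bounded family (\cite{HL}, Theorem 3.3.7).

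Hence there is one line bundle $A$ such that every $E_0^\vee\otimes A$ is spanned. This gives inclusions $E_0\subset A^{\oplus N}$ with $t$ bounded. By Theorem \ref{t1} and Remark \ref{cosets}, if $f_*E$ is not stable then $c_1(L)$ lies in a fixed finite union of cosets of the $N_\pi$. The same is then true of $c_1(E)=c_1(E_0)+rc_1(L)$.

A twist by a line bundle from $Y$ preserves $\Delta$ and translates $c_1$ by an arbitrary element of $rf^*N(Y)$. This subgroup has finite index in $N_f$, which gives the last assertion.
\end{proof}

\begin{remark}\label{exc}
Let $\pi:X\to Z$ be an intermediate cover and $M$ a line bundle on $Z$. The trace makes $M$ a proper direct summand of $\pi_*\pi^*M$, so $f_*\pi^*M$ is decomposable. By Remark \ref{trace}, every class in $(\deg\pi)N_\pi$ is the class of such a $\pi^*M$. Thus, for $E=\OO_X$ in Theorem \ref{t1} and $r=1$ in Theorem \ref{t3}, the bad classes lie within bounded distance of $\bigcup_\pi N_\pi$ and include a subgroup of finite index in each $N_\pi$.

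There are exceptions in higher rank too. Let $f:X\to\PP^2$ be a K3 double plane with Picard number one, and $E=f^*T_{\PP^2}$. This bundle is semistable and $c_1(E)$ is an odd multiple of the generator, so it is stable. It has $\Delta=6$, hence is rigid. Its direct image is $T_{\PP^2}\oplus T_{\PP^2}(-3)$.
\end{remark}

\begin{example}\label{steiner}
Let $m\ge3$ and $j\geq 2$. Let $f:X\to\PP^m$ be the double cover branched along a smooth hypersurface of degree $2j$, so that $f_*\OO_X=\OO\oplus\OO(-j)$. For $b\ge1$ a general matrix of linear forms defines a vector bundle $U$ of rank $m$ by
$$0\to\OO(-1)^{\oplus b}\to\OO^{\oplus(b+m)}\to U\to0 .$$
It is stable \cite{BS} and has discriminant $b^2+mb$. The bundle $f^*U$ is polystable (\cite{HL}, Lemma 3.2.3). It is simple because $H^0(\End(U)(-j))=0$, so it is stable.

From the resolution, $H^1(U(i))=0$ for all $i$, $H^2(U)=0$ and $H^0(U(1-j))=0$. The sequence
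$$0\to\End(U)\to U^{\oplus(b+m)}\to U(1)^{\oplus b}\to0$$
then gives $H^2(\End(U))=0$ and $H^1(\End(U)(-j))=0$. So the deformations of $U$ are unobstructed, and $H^1(\End(U))\to H^1(\End(f^*U))$ is bijective. It follows that every small deformation of $f^*U$ is a pull-back, and therefore has decomposable direct image. By openness of stability, no bundle in the component of $f^*U$ has stable direct image.
\end{example}

\section{The Galois closure; proof of Theorem \ref{t1}}

The generic fibre of a subsheaf of $f_*A^{\oplus N}$ is a $K$-subspace of a $K'$-vector space. If it is not a $K'$-subspace, we compute the determinant of the subsheaf in two ways on $W$ and find that two conjugates of $A$ are close to each other. Pulling a destabilizing subsheaf back to a Galois cover is a familiar device; it is used for instance in \cite{K}.

\begin{prop}\label{main}
Let $A$ be a line bundle on $X$ of class $a$. Let $S\subset f_*A^{\oplus N}$ be a subsheaf of rank $k$ whose generic fibre $S_\eta$ is not a $K'$-subspace. Put $\varepsilon=k\deg(A)-\deg(S)$. Then $\varepsilon\ge0$, and there is an intermediate cover $\pi$ with
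$$\|a-a_\pi\|\le(\deg\pi-1)\,\varepsilon .$$
\end{prop}

\begin{proof}
Write $A=\OO_X(D)$, so that $S_\eta\subset K'^{\,N}$. The $p_i$ identify $K'\otimes_K\widetilde K$ with $\widetilde K^n$. Hence $P=S_\eta\otimes_K\widetilde K$ is a $k$-dimensional subspace of $\widetilde K^{nN}$. We index the coordinates by pairs $(i,\alpha)$ with $1\le i\le n$ and $1\le\alpha\le N$. The coordinate $(i,\alpha)$ is induced by a morphism $q^*S\to p_i^*A$, namely the pull-back by $p_i$ of the $\alpha$-th component of $f^*S\to A^{\oplus N}$.

Call a set $B$ of $k$ coordinates a \emph{basis} if they are linearly independent on $P$. Their exterior product is then a nonzero map
$$q^*\det S\longrightarrow\bigotimes_{(i,\alpha)\in B}p_i^*A .$$
It is defined over the locus where $S$ is locally free, and extends to $W$ by normality. Its divisor of zeros $D_B$ is effective and satisfies
\begin{equation}\label{DB}
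D_B\sim\sum_{(i,\alpha)\in B}p_i^*D-q^*c_1(S),\qquad \deg D_B=\varepsilon .
\end{equation}
In particular $\varepsilon\geq0$.

Fix a basis $B$ and let $(u_b)_{b\in B}$ be the dual basis of $P$. Suppose that for each $b=(i,\alpha)\in B$ all nonzero coordinates of $u_b$ have first index $i$. Then $P$ is a module over $\widetilde K^n=K'\otimes_K\widetilde K$. So $S_\eta=P\cap K'^{\,N}$ is a $K'$-subspace, contrary to our assumption.

Hence there are $b=(i,\alpha)\in B$ and $b'=(j,\beta)$, with $j\ne i$, such that the $b'$-coordinate of $u_b$ is nonzero. Necessarily $b'\notin B$, and replacing $b$ by $b'$ gives another basis $B'$. Subtracting the two relations (\ref{DB}) we get
$$p_i^*D-p_j^*D\sim D_B-D_{B'} .$$

Consider the graph on $\{1,\dots,n\}$ whose edges are the $G$-translates of $\{i,j\}$. The action of $G$ on $W$ preserves degrees. So for every edge $\{i',j'\}$ the divisor $p_{i'}^*D-p_{j'}^*D$ is linearly equivalent to a difference of two effective divisors of degree $\varepsilon$.

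The group $G$ permutes the connected components of the graph transitively, so they all have the same number $e\ge2$ of vertices. Let $\Omega$ be the component containing $1$. Its stabilizer acts transitively on $\Omega$, and contains $\operatorname{Gal}(\widetilde K/K')$ as a subgroup of index $e$. The fixed field of this stabilizer defines an intermediate cover $\pi$ of degree $e$, with $\Omega=\{l:\pi p_l=\pi p_1\}$.

In a connected graph with $e$ vertices, the distances from one vertex to the others add up to at most $e(e-1)/2$. Summing along shortest paths and using (\ref{norm}), we obtain
$$p_1^*(eD-\pi^*\pi_*D)=\sum_{l\in\Omega}(p_1^*D-p_l^*D)\sim D'-D'',$$
with $D'$ and $D''$ effective of degree at most $e(e-1)\varepsilon/2$. Now apply $p_{1*}/\deg p_1$ and divide by $e$. This expresses $a-a_\pi$ as a difference of two effective $\QQ$-divisors on $X$, each of degree at most $(e-1)\varepsilon/2$.
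\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Tensoring $E$ and $A$ by $L$ does not change $t$, so we may assume $L=\OO_X$. Suppose that $E$ is stable and $f_*E$ is not. Let $S\subset f_*E$ be saturated of rank $k$, with $0<k<rn$ and $\mu(S)\ge\mu(f_*E)$.

Assume first that $S_\eta$ is a $K'$-subspace. It is then the generic fibre of a saturated subsheaf $E'\subset E$, and $S=f_*E'$. By (\ref{slope}) we have $\mu(E')\ge\mu(E)$, which is impossible.

Hence Proposition \ref{main} applies to $S\subset f_*A^{\oplus N}$. Again by (\ref{slope}),
$$0\le\varepsilon=k\,(\deg A-\mu(S))\le k\,(t+\rho)\le(rn-1)(t+\rho).$$
So $\|a-a_\pi\|\le(n-1)(rn-1)(t+\rho)$ for some $\pi$, contradicting the hypothesis. In the semistable case take $\mu(S)>\mu(f_*E)$ and argue in the same way. The last assertion follows from Remark \ref{cosets}.
\end{proof}

\begin{remark}
For $\PP^1\times\PP^1\to\PP^2$, with $H$ a line, we have $\rho=1/2$. The class $a$ of $\OO(u,v)$ has $\|a-a_f\|=|u-v|/2$. Taking $E=A=\OO_X$, Theorem \ref{t1} gives stability for $|u-v|\ge2$. So in this case the bound is exact.
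\end{remark}

\section{Proof of Theorem \ref{t2}}

We restrict $f$ over a complete intersection curve, whose genus can be made large while $n$ and $r$ stay fixed. Since determinants on $X$ need not move, we must work on the curve with fixed determinant. The following lemma is a variant of an estimate of Landesman and Litt \cite{LL} for bundles which are not generically globally generated, and the proof uses their argument.

\begin{lemma}\label{cliff}
Let $\Gamma$ be a smooth projective curve of genus $g\ge2$. Let $U$ be a vector bundle of rank $\nu$ on $\Gamma$ with $\mu_{\max}(U)\le0$, and let $U'\to U$ be a nonzero map of vector bundles. Then the image of $H^1(U')\to H^1(U)$ has dimension at least $g-\nu$.
\end{lemma}

\begin{proof}
Let $B\subset U$ be the saturation of the image of $U'$, and let $b\ge1$ be its rank. Put $M=U^\vee\otimes\omega_\Gamma$ and $M'=(U/B)^\vee\otimes\omega_\Gamma\subset M$. The map $H^1(U')\to H^1(B)$ is onto. So the dimension in question is
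$$h^1(U)-h^1(U/B)=h^0(M)-h^0(M').$$

Let $M''\subset M'$ be the part of the Harder--Narasimhan filtration with slopes greater than $2g-2$, and let $\nu''$ be its rank. Then $h^0(M'')=\chi(M'')$. By Clifford's theorem (\cite{BGN}, Theorem 2.1), a semistable bundle of slope between $0$ and $2g-2$ satisfies $h^0\le\frac12\deg+\rk\le g\cdot\rk$. One of negative slope has no sections. Hence
$$h^0(M')\le\chi(M'')+g(\nu-b-\nu'').$$
On the other hand every quotient bundle of $M$ has slope at least $2g-2$, so
$$h^0(M)\ge\chi(M'')+\chi(M/M'')\ge\chi(M'')+(g-1)(\nu-\nu'').$$
The difference is at least $gb-\nu\geq g-\nu$.
\end{proof}

We write $\End_0$ for the sheaf of traceless endomorphisms.

\begin{prop}\label{curve}
Let $h:\Gamma'\to\Gamma$ be a morphism of degree $n$ between smooth connected projective curves, with $g=g(\Gamma)\ge2$. Let $(E_z)_{z\in T}$ be a family of vector bundles of rank $r\ge2$ on $\Gamma'$, with $T$ smooth. Assume that at every $z\in T$ the image of the Kodaira--Spencer map contains $H^1(\End_0E_z)$. Then the closed set of points $z$ with $h_*E_z$ not stable has codimension at least $g-r^2n^2/4$.
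\end{prop}

\begin{proof}
Let $Z$ be an irreducible component of this set, and put $V_z=h_*E_z$. On a dense open subset of $Z$ the number $\mu_{\max}(V_z)$ is constant, and each $V_z$ has a proper subsheaf of that slope. So, for some $k$ with $0<k<rn$, the relative Quot scheme of subsheaves $S\subset V_z$ of rank $k$ and slope $\mu_{\max}(V_z)$ has an integral subvariety $Z'$ dominating $Z$.

Choose a general point $(z,S)$ of $Z'$. Both $Z'$ and $Z$ are smooth there, and the map of tangent spaces is onto. As $S$ has maximal slope, it is semistable, the quotient $Q=V_z/S$ is locally free, and $\mu_{\max}(Q)\le\mu(S)$. Tensor products of semistable bundles are semistable, so $\mu_{\max}(\Hom(S,Q))\le0$.

Consider the composite
$$\kappa:T_zT\to H^1(\Gamma',\End E_z)=H^1(\Gamma,h_*\End E_z)\to H^1(\End V_z)\to H^1(\Hom(S,Q)).$$
The class $\kappa(v)$ is the obstruction to extending $S$ to the first order deformation of $V_z$ in the direction $v$. Hence $\kappa$ vanishes on $T_zZ$, and the codimension of $Z$ is at least the rank of $\kappa$.

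We claim that the map of sheaves $h_*\End_0E_z\to\Hom(S,Q)$ is not zero. Otherwise the generic fibre of $S$, an additive subgroup of $\CC(\Gamma')^r$, would be preserved by all traceless matrices over $\CC(\Gamma')$. Since $r\ge2$, these generate the full matrix ring. As $\CC(\Gamma')^r$ is a simple module over this ring, we would have $k=0$ or $k=rn$. This proves the claim.

By Lemma \ref{cliff} and the assumption on the Kodaira--Spencer map, $\kappa$ has rank at least $g-k(rn-k)\ge g-r^2n^2/4$.
\end{proof}

\begin{remark}\label{GL}
Let $X$ be a surface and $r\geq2$, and put $\delta=\Delta-(r^2-1)\chi(\OO_X)$. We use two known facts.

(i) Every component of $M(r,\Lambda,\Delta)$ has dimension at least $\delta$. The tangent space at $E$ is $H^1(\End_0E)$, and $E$ is a smooth point if $H^2(\End_0E)=0$ (\cite{HL}, Section 4.5).

(ii) Fix $\Lambda$, a divisor $D$ on $X$ and an integer $c$. For $\Delta\gg0$, the bundles $E\in M(r,\Lambda,\Delta)$ with $H^0(\End_0(E)(D))\ne0$ form a subset of dimension at most $\delta-c$. This is due to Gieseker--Li (\cite{GL}, Theorem 0.1) and O'Grady (\cite{OG}, Theorem B).

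The bound on $\Delta$ in (ii) can be taken independent of $\Lambda$. Indeed, twisting by a line bundle preserves slope stability, $\Delta$ and $\End_0E$, and the group $\operatorname{Pic}(X)/r\operatorname{Pic}(X)$ is finite.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
In case (b) put $c=1$. Let $\Gamma$ be a general complete intersection of $m-1$ members of $|jH|$. By adjunction we can take $j$ so large that
$$g(\Gamma)\ge c+r^2n^2/4 .$$
By Bertini's theorem and the ampleness of $f^*H$, the curve $\Gamma'=f^{-1}(\Gamma)$ is smooth and connected. Let $h:\Gamma'\to\Gamma$ be the restriction of $f$.

If $E$ is torsion free on $X$ and locally free along $\Gamma'$, then $f_*E$ is locally free along $\Gamma$, because $f$ is flat. Moreover $(f_*E)|_\Gamma=h_*(E|_{\Gamma'})$. By Lemma \ref{restr}, $f_*E$ is stable as soon as $h_*(E|_{\Gamma'})$ is.

\medskip
(a) Let $M^\circ\subset M(r,\Lambda,\Delta)$ be the open set where
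$$H^0(\End_0(E)(K_X+\Gamma'))=0.$$
By Remark \ref{GL} there is $\Delta_0$ such that, for $\Delta\ge\Delta_0$ and any $\Lambda$, its complement has codimension at least $c$ in each component.

For $E\in M^\circ$, Serre duality gives $H^2(\End_0(E)(-\Gamma'))=0$. From
$$0\to\End_0(E)(-\Gamma')\to\End_0E\to\End_0(E|_{\Gamma'})\to0$$
we see that $H^2(\End_0E)=0$ and that $H^1(\End_0E)\to H^1(\End_0(E|_{\Gamma'}))$ is onto. So $M^\circ$ is smooth. A universal bundle exists locally on $M^\circ$ in the \'etale topology, and its restriction to $\Gamma'$ satisfies the hypothesis of Proposition \ref{curve}. Hence $h_*(E|_{\Gamma'})$ is stable outside a subset of codimension at least $c$ in $M^\circ$. This proves (a).

\medskip
(b) The moduli space of stable bundles of rank $r$ and determinant $\det F|_{\Gamma'}$ on $\Gamma'$ is smooth and nonempty. Applying Proposition \ref{curve} to a local universal family, we find a member $E_0$ with $h_*E_0$ stable.

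Put $F_d=F(df^*H)$. Take $d$ so large that $rdf^*H$ is very ample, that its sections restrict onto the complete linear system on $\Gamma'$, and that $\Hom(E_0,F_d|_{\Gamma'})$ is spanned. By Bertini's theorem for spanned bundles, a general map $E_0\to F_d|_{\Gamma'}$ is injective and its determinant has simple zeros. Hence $E_0$ is an elementary transformation of $F_d|_{\Gamma'}$ in the sense of \cite{M}. That is, it has the form
\begin{equation}\label{elem}
\ker\Big(F_d|_{\Gamma'}\to\bigoplus_{x\in D_0}\ell_x\Big),
\end{equation}
where $D_0$ is a reduced divisor in the linear system of $\OO_{\Gamma'}(rdf^*H)$, and $\ell_x$ is a one-dimensional quotient of the fibre of $F_d$ at $x$.

The data $(D_0,(\ell_x))$ form an irreducible variety, smooth over an open subset of a projective space with fibres $(\PP^{r-1})^{\#D_0}$. By openness, the bundle (\ref{elem}) has stable direct image for general $D_0$ and general $(\ell_x)$.

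A general $D\in|rdf^*H|$ is smooth and irreducible, and $D_0=D\cap\Gamma'$ is general in the above sense. For $s\gg0$ the bundle $F_d^\vee\otimes\OO_D(sf^*H)$ is spanned, and its sections take arbitrary values at the points of $D_0$. A general section thus gives a map $\varphi:F_d\to\OO_D(sf^*H)$ which is onto near $D_0$ and induces general quotients $\ell_x$.

The kernel $E$ of $\varphi$ is locally free along $\Gamma'$. Since $D$ meets $\Gamma'$ transversally, $E|_{\Gamma'}$ is the bundle (\ref{elem}). Hence $f_*E$ is stable, and so is $E$ by (\ref{slope}). We have $\det E=(\det F_d)(-D)=\det F$. Finally, if $r\geq m$ then $r>\dim D$, so the general section vanishes nowhere on $D$. In that case $\varphi$ is onto and $E$ is locally free.
\end{proof}

In rank one, the torsion free sheaves of large discriminant on a surface are the sheaves $L\otimes I_\xi$, with $\xi$ a long finite subscheme. The subscheme has no effect on slopes, so the analogue of Theorem \ref{t2}(a) concerns Gieseker stability.

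\begin{prop}
Assume $m=2$ and let $L$ be a line bundle on $X$. For $\ell\gg0$ and a general set $\xi$ of $\ell$ points, $f_*(L\otimes I_\xi)$ is Gieseker stable if and only if $f_*L$ is slope semistable.
\end{prop}

\begin{proof}
The sheaves $V=f_*L$ and $V'=f_*(L\otimes I_\xi)$ agree outside a finite set, so the condition is necessary.

Assume that $V$ is slope semistable. Its nonzero saturated subsheaves $S$ of slope $\mu(V)$ form a bounded family (\cite{HL}, Lemma 1.7.9). So there are constants $C$ and $u$ such that $\chi(S)\le C$ and $H^0(S(uH))\ne0$ for all of them. Put $C'=h^0(L(uf^*H))$. Choose $\xi$ so that $f$ is injective on it and no nonzero section of $L(uf^*H)$ vanishes at $C'$ of its points.

A nonzero section of $S(uH)$ is a section of $L(uf^*H)$. Hence the image of $S\to f_*(L|_\xi)$ has length at least $\ell-C'$, and
$$\chi(S\cap V')\le C+C'-\ell .$$
Since $\chi(V')=\chi(V)-\ell$, for $\ell\gg0$ we get $\chi(S\cap V')/\rk S<\chi(V')/n$ whenever $\rk S<n$. Every saturated subsheaf of $V'$ of slope $\mu(V')$ is of the form $S\cap V'$, so $V'$ is Gieseker stable.
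\end{proof}

\end{document}
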